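\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ou}{\omega_1}
\newcommand{\vep}{\varepsilon}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{Measurable sets indexed by pairs of real numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Attach to each pair of real numbers a subset of $[0,1]$ of measure at least $u$. Is there an uncountable set of reals such that the sets attached to its pairs have a common point? This case of a problem of Erd\H{o}s and Hajnal has a negative answer for $u\le 1/2$, and for every $u$ under the Continuum Hypothesis. We prove that a positive answer for all $u>1/2$ is consistent, relative to a weakly compact cardinal. We also determine in ZFC, for every $k$, the index sets on which the corresponding problem for $k$-tuples and infinite subsets has a positive answer.
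\end{abstract}

\maketitle

\section{Introduction}

Ramsey's theorem says that every finite colouring of the $k$-element subsets of an infinite set has an infinite homogeneous set. An elementary fact of measure theory says that among infinitely many subsets of $[0,1]$ of measure at least $u>0$ there are infinitely many with a common point. In 1964, P. Erd\H{o}s and A. Hajnal \cite{EH64} proposed a problem that combines the two. To each $k$-element subset $s$ of a cardinal $\kappa$ attach a set $A_s\subseteq[0,1]$ of measure at least $u$. How large a set $H\subseteq\kappa$ can one find such that the sets $A_s$, $s\subseteq H$, have a common point? We call such an $H$ a clique.

The case of a countable index set has received most of the attention. Erd\H{o}s and Hajnal showed that for $k=2$ there may be no infinite clique, however close $u$ is to $1$. Their question about infinite paths was answered by D. H. Fremlin and M. Talagrand \cite{FT}. Later A. Berarducci, P. Majer and M. Novaga \cite{BMN} obtained infinite cliques, for every $k$, when the indicator functions of the sets $A_s$ lie in a compact subset of $L_1$.

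For uncountable cliques the basic case is $\kappa=2^{\aleph_0}$, $k=2$. Sierpi\'nski's colouring \cite{Si} gives a counterexample with $u=1/2$, and the Continuum Hypothesis gives one with $u=1$. As far as we know, it has remained open whether ZFC gives a counterexample for some $u>1/2$. If only finitely many different sets $A_s$ are allowed, this is essentially Problem 15(a) of the list \cite{EH71}, which asks whether $2^{\aleph_0}\nrightarrow[\aleph_1]^2_3$. That problem was solved by S. Shelah \cite{Sh88}, who proved from a large cardinal that $2^{\aleph_0}\to[\aleph_1]^2_3$ is consistent. His method was developed in \cite{Sh92} and \cite{RS}, and the recent preprint \cite{Sh26} treats finite colourings without large cardinals.

We show in Theorem \ref{main} that, consistently, every family indexed by the pairs of the continuum has an uncountable clique, provided that the measures $m(A_s\cap A_t)$ are bounded away from $0$. In this model uncountable cliques are guaranteed exactly when $u>1/2$. For arbitrary $u>0$ two points suffice in place of one, and this contains the relation proved by Shelah (Corollary \ref{cor}). Our proof starts from a weakly compact cardinal.

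It is not enough to replace the sets $A_s$ by finitely or countably many approximations, since uncountably many small errors can cover $[0,1]$. We follow the general plan of \cite{Sh88}: a finite support iteration, a $\Delta$-system of small subforcings indexed by pairs, and conditions prepared for both orders of each pair. The new ingredient is a convexity argument. To amalgamate two finite cliques we choose the sets attached to the new pairs independently at random. Their averages approximate the elements of least norm of certain convex subsets of $L_2$, and this keeps the measure of the intersection positive.

The results of \cite{EH64} concern pairs. For arbitrary $k\ge2$ and $0<u<1$ we prove in ZFC that infinite cliques are guaranteed exactly when $\kappa>\beth_{k-2}$ (Theorem \ref{inf}). We also identify the thresholds for finite cliques on $\ou$ (Theorem \ref{fin}).

Section 2 contains the notation, the known counterexamples and the precise questions. The ZFC results are in Section 3. Section 4, which does not depend on Section 3, is devoted to the consistency proof.

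\section{Notation, basic definitions and facts}

For forcing we refer to \cite{Ku}, and for partition relations to \cite{EHMR}. We write $[X]^k$ and $[X]^{\le k}$ for the subsets of $X$ with exactly $k$ and at most $k$ elements. Lebesgue measure on $[0,1]$ is denoted by $m$, and $\|\cdot\|$ is the norm of the real space $L_2=L_2[0,1]$. In subscripts we abbreviate $\{i\}$ to $i$ and $\{i,j\}$ to $ij$.

\begin{defn}
Let $(A_s)_{s\in[\kappa]^k}$ be measurable subsets of $[0,1]$. A set $H\subseteq\kappa$ is a \emph{clique} if $\bigcap_{s\in[H]^k}A_s\ne\emptyset$. Following \cite{EH64}, we write
$$(\kappa,k,u)\Rightarrow\sigma$$
if every such family with $m(A_s)\ge u$ for all $s$ has a clique of cardinality $\sigma$.
\end{defn}

When the sets $A_s$ are compact, $H$ is a clique as soon as its finite subsets are. The following observations are known.

\begin{prop}\label{neg}
\begin{enumerate}
\item[(a)] $(2^{\aleph_0},2,1/2)\not\Rightarrow\aleph_1$.
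\item[(b)] The Continuum Hypothesis implies $(2^{\aleph_0},2,1)\not\Rightarrow\aleph_1$.
\item[(c)] $(\aleph_1,2,u)\not\Rightarrow\aleph_1$ for every $u<1$.
\end{enumerate}
\end{prop}

\begin{proof}
(a): Take a $2$-colouring of the pairs of $2^{\aleph_0}$ with no uncountable homogeneous set \cite{Si}, and let $A_s$ be $[0,1/2)$ or $[1/2,1]$ according to the colour of $s$.

(b): Write $[0,1]=\{x_\alpha:\alpha<\ou\}$ and put $A_s=\{x_\alpha:\alpha>\max s\}$.

(c): By S. Todorcevic \cite{To}, for each finite $r$ there is an $r$-colouring of $[\ou]^2$ that takes all its values on every uncountable set. Divide $[0,1]$ into $r$ equal intervals, and let $A_s$ be the complement of the interval given by the colour of $s$.
\end{proof}

This leaves the following two cases of the problem of Erd\H{o}s and Hajnal.

\begin{que}\label{q1}
Does ZFC prove that $(2^{\aleph_0},2,u)\not\Rightarrow\aleph_1$ for some $u>1/2$?
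\end{que}

\begin{que}\label{q2}
Given $k\ge3$ and $0<u<1$, for which $\kappa$ does $(\kappa,k,u)\Rightarrow\aleph_0$ hold?
\end{que}

We shall need the stepping-up lemma of P. Erd\H{o}s and R. Rado \cite{ER}, \cite{EHMR}.

\begin{lemma}\label{step}
Let $\theta$ be an infinite cardinal, and let $f$ be a function on $[(2^\theta)^+]^{k+1}$ with at most $2^\theta$ values. There is a set $X$ of order type $\theta^+$ such that, for $s\in[X]^{k+1}$, the value $f(s)$ depends only on $s\setminus\{\max s\}$.
\end{lemma}

Finally, if $f_l$ and $g_l$ are measurable functions with values in $[0,1]$, then
\begin{equation}\label{prod}
\Big|\int\prod_{l=1}^n f_l-\int\prod_{l=1}^n g_l\Big|\le\sum_{l=1}^n\|f_l-g_l\|.
\end{equation}

\section{Finite and countable cliques: results in ZFC}

The positive results of this section rest on the separability of the measure algebra, in the following form.

\begin{lemma}\label{ultra}
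Let $(A_s)_{s\in[\ou]^{k+1}}$ be measurable subsets of $[0,1]$. There are a limit ordinal $\delta<\ou$ and an ultrafilter $\mathcal U$ on $\delta$, containing all final segments, such that
$$\lim_{\alpha\to\mathcal U}m\big(A_{v\cup\{\alpha\}}\triangle A_{v\cup\{\delta\}}\big)=0\quad\text{for every }v\in[\delta]^k.$$
\end{lemma}

\begin{proof}
Let $M$ be a countable elementary submodel of a large $H(\chi)$ that contains the family, and let $\delta=M\cap\ou$. The sets $X\cap\delta$, where $X\in M$ and $\delta\in X\subseteq\ou$, have the finite intersection property. Let $\mathcal U$ be an ultrafilter containing them. The model $M$ includes a countable base of the measure algebra. If $O$ is a member of this base and $A_{v\cup\{\delta\}}\in O$, then $X=\{\alpha>\max v:A_{v\cup\{\alpha\}}\in O\}$ belongs to $M$ and contains $\delta$. Hence $X\cap\delta\in\mathcal U$.
\end{proof}

The next theorem answers Question \ref{q2}. The case $k=2$ goes back to \cite{EH64}, and we include its proof.

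\begin{thm}\label{inf}
Let $k\ge2$ and $0<u<1$. Then $(\kappa,k,u)\Rightarrow\aleph_0$ if and only if $\kappa>\beth_{k-2}$.
\end{thm}

\begin{proof}
We prove $(\beth_{k-2}^+,k,u)\Rightarrow\aleph_0$, for all $u>0$, by induction on $k$. After decreasing $u$ we may assume that the sets are compact.

Let $k=2$, and take $\delta$ and $\mathcal U$ from Lemma \ref{ultra}. Let $g$ be the weak limit in $L_2$ of $\one_{A_{\alpha\delta}}$ along $\mathcal U$. Then $0\le g\le 1$ and $\int g\ge u$. We choose $\alpha_0<\alpha_1<\dots<\delta$ so that $\int_{E_n}g>0$ for all $n$, where $E_0=[0,1]$ and
$$E_{n+1}=E_n\cap A_{\alpha_n\delta}\cap\bigcap_{i<n}A_{\alpha_i\alpha_n}.$$
Suppose that $\alpha_0,\dots,\alpha_{n-1}$ have been chosen. Since $E_n\subseteq A_{\alpha_i\delta}$ for $i<n$, we have $m(E_n\setminus A_{\alpha_i\alpha})\to0$ along $\mathcal U$. Therefore the integral of $g$ over $E_n\cap A_{\alpha\delta}\cap\bigcap_{i<n}A_{\alpha_i\alpha}$ tends to $\int_{E_n}g^2>0$, and a suitable $\alpha_n$ exists. By compactness $\{\alpha_n\}_n$ is a clique.

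There are only $2^{\aleph_0}$ compact sets. So Lemma \ref{step}, with $\theta=\beth_{k-2}$, reduces a family indexed by $[\beth_{k-1}^+]^{k+1}$ to one indexed by $[\beth_{k-2}^+]^k$. This completes the induction.

For the converse, write $s^-=s\setminus\{\max s\}$ and $s^+=s\setminus\{\min s\}$. Let $\kappa=\beth_{k-2}$. We use the colouring of shift graphs of Erd\H{o}s and Hajnal \cite{EH68}: there is $d:[\kappa]^{k-1}\to\omega$ such that $d(s^-)\ne d(s^+)$ for all $s\in[\kappa]^k$. To recall the proof, suppose that $f$ is a colouring with this property of the $j$-element sets by functions from $\theta$ to $2$. Colour a $(j+1)$-element set $t$ by $(\xi,f(t^-)(\xi))$, where $\xi$ is the first place at which $f(t^-)$ and $f(t^+)$ differ. As $(s^-)^+=(s^+)^-$, the new colouring has the same property, and it uses $\theta$ colours. Starting from the identity on $\kappa$, we reach $d$ in $k-2$ steps.

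Choose $r$ with $1-1/r\ge u$, and independent random variables $Z_n$ on $[0,1]$, each uniformly distributed on $\{1,\dots,r\}$. Put
$$A_s=\{x: Z_{d(s^-)}(x)\ne Z_{d(s^+)}(x)\}.$$
Then $m(A_s)=1-1/r$. For fixed $x$, the map $v\mapsto Z_{d(v)}(x)$ is a finite colouring of $[\kappa]^{k-1}$. By Ramsey's theorem every infinite set contains a $k$-element set $s$ for which $s^-$ and $s^+$ have the same colour, that is, $x\notin A_s$. So there is no infinite clique.
\end{proof}

For $n>k\ge2$, let $\mathrm{ex}(N)$ be the largest number of edges of a $k$-uniform hypergraph on $N$ vertices with no complete subhypergraph on $n$ vertices. The Tur\'an density is $\pi(n,k)=\lim_N\mathrm{ex}(N)/\binom Nk$.

\begin{thm}\label{fin}
The relation $(\aleph_1,k+1,u)\Rightarrow n+1$ holds for $u>\pi(n,k)$ and fails for $u<\pi(n,k)$. For $k=2$ it holds if and only if $u>1-1/(n-1)$. In particular, $(\aleph_1,3,u)\Rightarrow4$ if and only if $u>1/2$.
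\end{thm}

\begin{proof}
Let $u>\pi(n,k)$, and fix $N$ with $\mathrm{ex}(N)<u\binom Nk$. Given sets $(B_v)_{v\in[N]^k}$ of measure at least $u$, the hypergraph $\{v:x\in B_v\}$ has more than $\mathrm{ex}(N)$ edges with probability at least $u-\mathrm{ex}(N)/\binom Nk$. Hence there is $\eta>0$, independent of the sets $B_v$, such that $m(\bigcap_{v\in[T]^k}B_v)\ge\eta$ for some $T\in[N]^n$. Use Lemma \ref{ultra} to choose $\alpha_0<\dots<\alpha_{N-1}<\delta$ with
$$m\big(A_{v\cup\{\alpha_l\}}\triangle A_{v\cup\{\delta\}}\big)<2^{-N}\eta\quad\text{for all } l<N,\ v\in[\{\alpha_i\}_{i<l}]^k.$$
There is an $n$-element set $T\subseteq\{\alpha_l\}_{l<N}$ with $m(\bigcap_{v\in[T]^k}A_{v\cup\{\delta\}})\ge\eta$, and then $T\cup\{\delta\}$ is a clique.

If $u<\pi(n,k)$, there is a $k$-uniform hypergraph $\Gamma$ on some number $N$ of vertices, with no complete subhypergraph on $n$ vertices, such that $k!\,|\Gamma|/N^k\ge u$. Let $Z_l$, $l<\omega$, be independent uniformly random vertices, and fix injections $\varphi_\gamma:\gamma\to\omega$ for $\gamma<\ou$. For $v\in[\gamma]^k$ let $A_{v\cup\{\gamma\}}$ be the event that $\{Z_{\varphi_\gamma(\alpha)}:\alpha\in v\}\in\Gamma$. It has measure at least $u$. A clique of size $n+1$ with largest element $\gamma$ would give a complete subhypergraph of $\Gamma$ on $n$ vertices.

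For $k=2$, Tur\'an's theorem gives $\pi(n,2)=1-1/(n-1)$. The construction works at this value too, with $\Gamma$ the complete graph on $n-1$ vertices.
\end{proof}

\section{A model with uncountable cliques}

We come to the answer to Question \ref{q1}.

\begin{thm}\label{main}
If ZFC is consistent with the existence of a weakly compact cardinal, then it is consistent with the following statement.
\begin{enumerate}
\item[$(*)$] Every family $(A_s)_{s\in[2^{\aleph_0}]^2}$ of measurable subsets of $[0,1]$ such that $\inf_{s,t}m(A_s\cap A_t)>0$ has an uncountable clique.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Assume $(*)$.
\begin{enumerate}
\item[(a)] $(2^{\aleph_0},2,u)\Rightarrow\aleph_1$ if and only if $u>1/2$.
\item[(b)] If $\inf_s m(A_s)>0$, there are an uncountable set $H$ and points $x,y$ such that each $A_s$, $s\in[H]^2$, contains $x$ or $y$.
\item[(c)] Every finite colouring of $[2^{\aleph_0}]^2$ takes at most two values on some uncountable set.
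\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from $m(A_s\cap A_t)\ge 2u-1$ and Proposition \ref{neg}. For (b), identify $[0,1]^2$ with $[0,1]$ as a measure space and apply $(*)$ to the sets $(A_s\times[0,1])\cup([0,1]\times A_s)$. The intersection of two of them contains $A_s\times A_t$. For (c), represent the colours by disjoint intervals and apply (b).
\end{proof}

Together with Proposition \ref{neg}(b), this shows that for each $1/2<u\le1$ the relation $(2^{\aleph_0},2,u)\Rightarrow\aleph_1$ is independent of ZFC, relative to a weakly compact cardinal.

\subsection{Iterations with memory}

Our conditions are finite sets $p$ of pairs $(\xi,i)$, with $\xi$ an ordinal and $i<\ou$. Larger sets are stronger conditions. We write
$$p(\xi)=\{i:(\xi,i)\in p\},\qquad \dom p=\{\xi:p(\xi)\neq\emptyset\},\qquad p\rest B=p\cap(B\times\ou).$$

\begin{defn}
An \emph{iteration with memory} of length $\theta$ is a sequence $(a_\xi,\dot Q_\xi)_{\xi<\theta}$ with the following properties, where $B\subseteq\theta$ is called \emph{closed} if $a_\xi\subseteq B$ for all $\xi\in B$.
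\begin{enumerate}
\item[(a)] $a_\xi$ is a closed subset of $\xi$ of size at most $\aleph_1$.
\item[(b)] $\dot Q_\xi$ is a $P_{a_\xi}$-name for a family of finite subsets of $\ou$ containing $\emptyset$.
\end{enumerate}
Here, for closed $B$, the poset $P_B$ consists of the finite sets $p\subseteq B\times\ou$ such that, for each $\xi\in\dom p$, the set $p\rest a_\xi$ belongs to $P_{a_\xi}$ and forces $p(\xi)\in\dot Q_\xi$.
\end{defn}

Ordinals are closed, as are unions and intersections of closed sets. Every set of size at most $\aleph_1$ is contained in a closed set of size at most $\aleph_1$. We use two properties repeatedly.
\begin{enumerate}
\item[(R)] If $p\in P_\theta$ and $B$ is closed, then $p\rest B\in P_B$.
\item[(U)] Let $p_1,\dots,p_n\in P_\theta$. If for every $\xi$ one of the sets $p_1(\xi),\dots,p_n(\xi)$ contains all the others, then $p=\bigcup_lp_l\in P_\theta$.
\end{enumerate}
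The first is immediate. The second follows by induction on $\max\dom p$: if $p(\xi)=p_l(\xi)$, then $p\rest a_\xi$ is a condition extending $p_l\rest a_\xi$, so it forces $p(\xi)\in\dot Q_\xi$. By (R) and (U), $P_B$ is a complete subforcing of $P_\theta$, and restriction is a projection. It follows that $P_\theta$ is equivalent to the finite support iteration of the posets $(\dot Q_\xi,\supseteq)$.

Compact subsets of $[0,1]$ are coded by the rational intervals that they omit, and names for compact sets are nice names for such codes.

\begin{defn}
Consider an iteration with memory of length $\delta$, where $\delta$ has cofinality $\ou$. A \emph{system at $\delta$} consists of closed sets $B_e\subseteq\delta$ of size at most $\aleph_1$, for $e\in[\ou]^{\le2}$, and $P_{B_s}$-names $\dot A_s$ for compact subsets of $[0,1]$, for $s\in[\ou]^2$, subject to the following conditions.
\begin{enumerate}
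\item[(S1)] $B_e\cap B_f=B_{e\cap f}$.
\item[(S2)] If $i<j$ and $i'<j'$, then $B_{ij}$ and $B_{i'j'}$ have the same order type. The increasing bijection between them maps $B_\emptyset,B_i,B_j$ onto $B_\emptyset,B_{i'},B_{j'}$, and induces an isomorphism of $P_{B_{ij}}$ onto $P_{B_{i'j'}}$ that sends $\dot A_{ij}$ to $\dot A_{i'j'}$.
\item[(S3)] For some $\tau>0$ it is forced that $m(\dot A_s\cap\dot A_t)\ge\tau$ for all $s,t$.
\item[(S4)] For each $\eta<\delta$, only countably many of the sets
$$D_i=B_i\setminus B_\emptyset,\qquad D_{ij}=B_{ij}\setminus(B_i\cup B_j)$$
meet $\eta$.
\end{enumerate}
\end{defn}

By (S1), the sets $B_\emptyset$, $D_i$, $D_{ij}$ are pairwise disjoint. The bijections in (S2) are the identity on $B_\emptyset$.

\subsection{Adding a clique}

The following proposition is the central step of the proof.

\begin{prop}\label{key}
Suppose that $P_\delta$ is ccc and that a system at $\delta$ is given. Put $a_\delta=\bigcup_eB_e$. There is a $P_{a_\delta}$-name $\dot Q_\delta$ such that $P_{\delta+1}$ is ccc and the following is forced: $\dot Q_\delta$ contains all singletons, and $m(\bigcap_{s\in[H]^2}\dot A_s)>0$ for every $H\in\dot Q_\delta$.
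\end{prop}

We first remove the root $B_\emptyset$. Let $G_0$ be generic for $P_{B_\emptyset}$. For closed $B\supseteq B_\emptyset$, the quotient of $P_B$ by $G_0$ is equivalent to
$$\{p\rest(B\setminus B_\emptyset):p\in P_B,\ p\rest B_\emptyset\in G_0\}.$$
These posets satisfy (R). They also satisfy (U), because finitely many members of $G_0$ have a common extension in $G_0$. The quotient of $P_\delta$ is ccc, and the isomorphisms in (S2) pass to the quotients. It suffices to define $\dot Q_\delta$ in $V[G_0]$ and to prove the chain condition there.

For the rest of this subsection we work in $V[G_0]$ with these quotients, keep the notation $P_B$, and delete $B_\emptyset$ from all closed sets. Thus the sets $B_i=D_i$ are pairwise disjoint. For disjoint closed sets $X,Y$ we have $P_{X\cup Y}\cong P_X\times P_Y$, by (R) and (U).

Put $R=P_{B_0}$, $S=P_{B_{01}}$ and $\dot A=\dot A_{01}$. For $r\in R$, $q\in S$ and $i<j$, let $r[i]\in P_{B_i}$ and $q[i,j]\in P_{B_{ij}}$ be the copies given by the increasing bijections. The left and right parts $\ell(q),\rho(q)\in R$ of $q$ are defined by
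$$\ell(q)[0]=q\rest B_0,\qquad \rho(q)[1]=q\rest B_1.$$
By (U),
\begin{equation}\label{ext}
q\cup r[0]\cup r'[1]\in S\quad\text{whenever } r,r'\in R,\ r\supseteq\ell(q),\ r'\supseteq\rho(q).
\end{equation}

The letter $C$ will always denote a finite union of rational intervals, and $\vep$ a number in $(0,1)$. We say that $q\in S$ \emph{$\vep$-decides} $C$ if $q$ forces $\|\one_{\dot A}-\one_C\|\le\vep$. Every condition has an extension that $\vep$-decides some $C$.

For $r\in R$, let $\Phi_\vep(r)$ be the set of functions $\one_{C^0\cap C^1}$ for which there are $q^0,q^1\in S$, $\vep$-deciding $C^0$ and $C^1$ respectively, such that
\begin{equation}\label{swap}
\ell(q^0)=\rho(q^1)\supseteq r,\qquad \rho(q^0)=\ell(q^1)\supseteq r.
\end{equation}
Put
$$K(r)=\bigcap_{\vep}\overline{\mathrm{co}}\,\Phi_\vep(r)\subseteq L_2.$$

\begin{lemma}\label{convex}
The set $K(r)$ is nonempty, convex and weakly compact. Its element $g_r$ of least norm satisfies $0\le g_r\le1$ and $\int g_r\ge\tau$. Moreover, for each $\vep$, the conditions $r$ such that
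\begin{equation}\label{stable}
\|g_{r'}-g_{r''}\|\le\vep\quad\text{for all }r',r''\supseteq r
\end{equation}
form a dense open subset of $R$.
\end{lemma}

\begin{proof}
Extend $r[0]\cup r[1]$ to a condition $q$ that $\vep$-decides some $C^0$. Then extend $\rho(q)[0]\cup\ell(q)[1]$ to a condition $q^1$ that $\vep$-decides some $C^1$. By \eqref{ext}, $q^0=q\cup\rho(q^1)[0]\cup\ell(q^1)[1]$ is a condition, and \eqref{swap} holds. So $\Phi_\vep(r)\ne\emptyset$. The sets $\overline{\mathrm{co}}\,\Phi_\vep(r)$ are weakly compact and decrease as $\vep\to0$, so $K(r)\neq\emptyset$.

If $q^0,q^1$ $\vep$-decide $C^0,C^1$, then $q^0[0,1]\cup q^1[2,3]$ is a condition, since $B_{01}$ and $B_{23}$ are disjoint. It forces $m(\dot A_{01}\cap\dot A_{23})\ge\tau$, so $m(C^0\cap C^1)\ge\tau-2\vep$. This gives the bounds for $g_r$.

If $r'\supseteq r$, then $g_{r'}\in K(r')\subseteq K(r)$. Hence $\langle g_{r'}-g_r,g_r\rangle\ge0$, and
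$$\|g_{r'}-g_r\|^2\le\|g_{r'}\|^2-\|g_r\|^2.$$
Given $r_0$, choose $r\supseteq r_0$ with $\|g_r\|^2$ within $\vep^2/4$ of its supremum over the extensions of $r_0$. Then \eqref{stable} holds. Openness is clear.
\end{proof}

We call $r$ \emph{$\vep$-stable} when \eqref{stable} holds.

\begin{defn}
An \emph{$\vep$-pattern} $\Pi$ on a finite set $H\subseteq\ou$ consists of
\begin{enumerate}
\item[(a)] an $\vep$-stable $r_i\in R$ for each $i\in H$, and
\item[(b)] for each \emph{ordered} pair $(i,j)$ of distinct elements of $H$, a set $C_{i,j}$ and a condition $q_{i,j}\in S$ that $\vep$-decides it, with $\ell(q_{i,j})\subseteq r_i$ and $\rho(q_{i,j})\subseteq r_j$.
\end{enumerate}
Its \emph{weight} is
$$w(\Pi)=\int\prod_{i\in H}g_{r_i}\prod_{i\ne j}\one_{C_{i,j}},$$
and it is \emph{positive} if $w(\Pi)>2\vep|H|^2$. A condition $p\in P_\delta$ \emph{realizes} $\Pi$ if $r_i[i]\subseteq p$ for all $i\in H$, and $q_{i,j}[i,j]\subseteq p$ for all $i<j$ in $H$.
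\end{defn}

The conditions $q_{i,j}$ with $i>j$ are not placed inside $p$. They will be used when a copy of $j$ appears above $i$.

Let $\dot Q_\delta$ name the family of all finite $H$ such that some member of the generic filter on $P_{a_\delta}$ realizes a positive pattern on $H$. This family contains $\emptyset$. It contains the singletons by Lemma \ref{convex}, applied with $\vep<\tau/2$. If $p$ realizes a positive $\vep$-pattern $\Pi$ on $H$, then by \eqref{prod} it forces
$$m\Big(\bigcap_{s\in[H]^2}\dot A_s\Big)\ge w(\Pi)-\vep|H|^2>0.$$
It remains to prove the chain condition. We first show that patterns can be made more precise.

\begin{lemma}\label{refine}
Suppose that $p$ realizes an $\vep$-pattern $\Pi$ on $H$, and let $\vep'\le\vep$. There are $p'\supseteq p$ and an $\vep'$-pattern $\Pi'$ on $H$, realized by $p'$, such that $r'_i[i]=p'\rest B_i$ for all $i\in H$ and
$$w(\Pi')\ge w(\Pi)-2\vep|H|^2.$$
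\end{lemma}

\begin{proof}
We treat the ordered pairs $(i,j)$ one at a time, enlarging $p$ at each step.

If $i<j$, the copy of $p\rest B_{ij}$ in $S$ contains $q_{i,j}$. Extend this copy to a condition $q'_{i,j}$ that $\vep'$-decides some $C'_{i,j}$, and add $q'_{i,j}[i,j]$ to $p$.

If $i>j$, let $r,r'\in R$ satisfy $r[i]=p\rest B_i$ and $r'[j]=p\rest B_j$. By \eqref{ext}, $q_{i,j}\cup r[0]\cup r'[1]\in S$. Extend it to a condition $q'_{i,j}$ that $\vep'$-decides some $C'_{i,j}$, and add $\ell(q'_{i,j})[i]\cup\rho(q'_{i,j})[j]$ to $p$.

In both cases the result is a condition, by (U). At the end, enlarge $p$ on each $B_i$, $i\in H$, so that this restriction is the copy of an $\vep'$-stable $r_i'$. We obtain $p'$ and $\Pi'$, with $r'_i\supseteq r_i$ and $q'_{i,j}\supseteq q_{i,j}$. Hence $\|g_{r'_i}-g_{r_i}\|\le\vep$ and $\|\one_{C'_{i,j}}-\one_{C_{i,j}}\|\le2\vep$. Now apply \eqref{prod}.
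\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $p_\nu\cup(\{\delta\}\times H_\nu)$, $\nu<\ou$, be conditions of $P_{\delta+1}$, with $p_\nu\in P_\delta$. We have to find two compatible ones.

\emph{Step 1: thinning out.} Extending $p_\nu$, we may assume that it realizes a positive $\vep_\nu$-pattern $\Pi_\nu$ on $H_\nu$. Passing to an uncountable subfamily, we may assume that $|H_\nu|=N$, that $\inf_\nu\vep_\nu>0$, and that $w(\Pi_\nu)-2\vep_\nu N^2\ge w$ for a fixed $w>0$. Choose $\vep\le\inf_\nu\vep_\nu$ so small that
\begin{equation}\label{eps}
w^3-4N\vep>8N^2\vep.
\end{equation}
By Lemma \ref{refine}, we may assume that each $\Pi_\nu=(r^\nu_i,q^\nu_{i,j},C^\nu_{i,j})$ is an $\vep$-pattern of weight at least $w$, and that $r^\nu_i[i]=p_\nu\rest B_i$ for $i\in H_\nu$.

Let $E_\nu$ be the union of $H_\nu$ and the finitely many $e$ such that $\dom p_\nu$ meets $D_e$. We may assume that the sets $\dom p_\nu$, $H_\nu$ and $E_\nu$ form $\Delta$-systems, with roots $F$, $H^*$ and $E$ respectively. Put $J_\nu=H_\nu\setminus H^*$. Fix $\eta<\delta$ with $F\subseteq\eta$, and consider the closed set
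$$I=\eta\cup\bigcup_{i\in H^*}B_i.$$
The sets $J_\nu$ are pairwise disjoint. By (S4), after discarding countably many $\nu$, no $J_\nu$ meets $E$ or any $e$ such that $D_e\cap\eta\ne\emptyset$. Consequently, for $\nu\neq\mu$, $y\in J_\nu$ and $z\in J_\mu$,
\begin{equation}\label{free}
B_y\cap(I\cup\dom p_\mu)=\emptyset,\qquad D_{yz}\cap(I\cup\dom p_\nu\cup\dom p_\mu)=\emptyset.
\end{equation}
Enumerate each $H_\nu$ by listing $H^*$ first, in a fixed order. There are only countably many sets $C$, so we may assume that in these enumerations the matrix $(C^\nu_{i,j})$ does not depend on $\nu$.

Let $n=N-|H^*|$. For any $\nu$, the poset $P_I\times R^n$ is isomorphic to $P_B$, where $B=I\cup\bigcup_{y\in J_\nu}B_y$. So it is ccc. Hence, among its elements $(p_\nu\rest I,(r^\nu_j)_{j\in J_\nu})$, two are compatible, say those with indices $\nu\ne\mu$. Write $j\mapsto\bar j$ for the bijection from $J_\nu$ to $J_\mu$ given by the enumerations. We obtain $p^*\in P_I$ and $r^*_j\in R$, for $j\in J_\nu$, such that
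$$p^*\supseteq(p_\nu\rest I)\cup(p_\mu\rest I),\qquad r^*_j\supseteq r^\nu_j\cup r^\mu_{\bar j}.$$

\emph{Step 2: a random pattern.} For $j\in J_\nu$, the function $g_{r^*_j}$ lies in the closed convex hull of $\Phi_\vep(r^*_j)$. Thus there is a random quadruple $(q^0_j,q^1_j,C^0_j,C^1_j)$, taking finitely many values, each as in the definition of $\Phi_\vep(r^*_j)$, such that
\begin{equation}\label{mean}
\big\|\mathbb E\,\one_{C^0_j\cap C^1_j}-g_{r^*_j}\big\|\le\vep.
\end{equation}
We take these quadruples independent, and define a random $\vep$-pattern $\tilde\Pi$ on $\tilde H=H_\nu\cup H_\mu$.

For $i\in H^*$ define $\tilde r_i$ by $\tilde r_i[i]=p^*\rest B_i$. For $j\in J_\nu$ put
$$\tilde r_j=\ell(q^0_j)=\rho(q^1_j),\qquad \tilde r_{\bar j}=\rho(q^0_j)=\ell(q^1_j).$$
Then $\tilde r_i\supseteq r^\nu_i\cup r^\mu_i$, and both $\tilde r_j$ and $\tilde r_{\bar j}$ contain $r_j^*$. In particular all these conditions are $\vep$-stable. The data $(\tilde q_{y,z},\tilde C_{y,z})$ for ordered pairs are assigned as follows.
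\begin{enumerate}
\item[(i)] Pairs from $H_\nu$ keep their data from $\Pi_\nu$. The remaining pairs from $H_\mu$ keep their data from $\Pi_\mu$.
\item[(ii)] For distinct $j,l\in J_\nu$, both $(j,\bar l)$ and $(\bar j,l)$ receive $(q^\nu_{j,l},C^\nu_{j,l})$.
\item[(iii)] For $j\in J_\nu$, the pair $(j,\bar j)$ receives $(q^0_j,C^0_j)$, and $(\bar j,j)$ receives $(q^1_j,C^1_j)$.
\end{enumerate}
The inclusions just noted give $\ell(\tilde q_{y,z})\subseteq\tilde r_y$ and $\rho(\tilde q_{y,z})\subseteq\tilde r_z$ in every case. So $\tilde\Pi$ is an $\vep$-pattern.

\emph{Step 3: some outcome is positive.} Put $h=\prod_{i\ne j\in H_\nu}\one_{C^\nu_{i,j}}$ and $g_i=g_{r^\nu_i}$ for $i\in H_\nu$. The sets used in (i) and (ii) are exactly the sets $C^\nu_{i,j}$, with repetitions. By stability, $g_{\tilde r_i}$ is within $\vep$ of $g_i$ for $i\in H^*$. Likewise $g_{\tilde r_j}$, $g_{\tilde r_{\bar j}}$ and $g_{r^*_j}$ are within $\vep$ of $g_j$ for $j\in J_\nu$. So \eqref{prod} gives
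$$w(\tilde\Pi)\ge\int h\prod_{i\in H^*}g_i\prod_{j\in J_\nu}\big(g_j^2\,\one_{C^0_j\cap C^1_j}\big)-2N\vep.$$
Take expectations. By independence, \eqref{mean}, \eqref{prod} and Jensen's inequality,
\begin{align*}
\mathbb E\,w(\tilde\Pi)&\ge\int h\prod_{i\in H^*}g_i\prod_{j\in J_\nu}g_j^3-4N\vep\\
&\ge\int\Big(h\prod_{i\in H_\nu}g_i\Big)^3-4N\vep\ \ge\ w^3-4N\vep.
\end{align*}
Since $|\tilde H|\le 2N$, it follows from \eqref{eps} that $\tilde\Pi$ is positive for some outcome. Fix such an outcome.

\emph{Step 4: the pattern is realized.} Let $\tilde p$ be the union of the following conditions:
\begin{itemize}
\item $p^*$, $p_\nu$ and $p_\mu$;
\item $\tilde r_y[y]$, for $y\in J_\nu\cup J_\mu$;
\item $\tilde q_{y,z}[y,z]$, for $y<z$ with one of $y,z$ in $J_\nu$ and the other in $J_\mu$.
\end{itemize}
We check the hypothesis of (U), using \eqref{free}. On $I$ only $p^*$, $p_\nu$ and $p_\mu$ can be nonempty, and $p^*$ contains the restrictions of the other two. On $B_y$, for $y\in J_\nu\cup J_\mu$, the condition $\tilde r_y[y]$ contains the restrictions of all the others; here we use that $p_\nu\rest B_y=r^\nu_y[y]$ for $y\in J_\nu$, and similarly for $\mu$. On $D_{yz}$, for $y<z$ as in the last item, only $\tilde q_{y,z}[y,z]$ can be nonempty. Any other coordinate lies outside $F$, so at most one of $p_\nu,p_\mu$ is nonempty there, and no other condition in the list is.

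Therefore $\tilde p\in P_\delta$. It realizes the positive pattern $\tilde\Pi$, so $\tilde p\cup(\{\delta\}\times\tilde H)$ belongs to $P_{\delta+1}$. This is a common extension of the conditions with indices $\nu$ and $\mu$.
\end{proof}

\subsection{The iteration}

If $\lambda$ is weakly compact, then it is inaccessible and $\lambda\to(\lambda)^n_\sigma$ for all $n<\omega$ and $\sigma<\lambda$. Systems will be obtained from the next lemma, a variant of the $\Delta$-system lemmas of \cite{Sh88}, \cite{Sh92}.

\begin{lemma}\label{delta}
Let $\lambda$ be weakly compact, and consider an iteration with memory of length $\lambda$. Let $Y_s$, $s\in[\lambda]^2$, be nonempty closed sets of size at most $\aleph_1$. There are $U\subseteq\lambda$ of size $\lambda$ and closed sets $B_e$, $e\in[U]^{\le2}$, of size at most $\aleph_1$, such that $Y_s\subseteq B_s$ and $B_e\cap B_f=B_{e\cap f}$.
\end{lemma}

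\begin{proof}
Write $Y_s=\{\zeta_i(s):i<\ou\}$. Colouring $4$-element sets with $2^{\aleph_1}$ colours, we find $U_0$ of size $\lambda$ such that, for $s,t\in[U_0]^2$, the truth of $\zeta_i(s)=\zeta_j(t)$ depends only on $i$, $j$ and the relative position of $s$ and $t$. Let $U_1\subseteq U_0\setminus\{\min U_0\}$ have size $\lambda$ and contain no two consecutive elements of $U_0$. For $\alpha\neq\beta$ in $U_1$ define closed sets
$$B_\emptyset=\bigcap_{s\in[U_0]^2}Y_s,\qquad B_\alpha=\bigcap_{\gamma\in U_0,\,\gamma<\alpha}Y_{\gamma\alpha}\ \cup\bigcap_{\gamma\in U_0,\,\gamma>\alpha}Y_{\alpha\gamma},$$
and $B_{\alpha\beta}=Y_{\alpha\beta}\cup B_\alpha\cup B_\beta$. These sets increase with the index.

We claim that $Y_s\cap Y_t\subseteq B_{s\cap t}$ for distinct $s,t\in[U_1]^2$. Let $\xi=\zeta_i(s)=\zeta_j(t)$ and $\beta\in s\setminus t$. Form $s'$ from $s$ by replacing $\beta$ with its successor in $U_0$. This does not change the position relative to $t$, so $\zeta_i(s')=\zeta_j(t)=\zeta_i(s)$. By homogeneity, $\zeta_i$ does not depend, on $[U_0]^2$, on the coordinate (first or second) that $\beta$ occupies in $s$. If $s\cap t=\{\alpha\}$, this gives $\xi\in B_\alpha$. If $s\cap t=\emptyset$, it applies to both coordinates, so $\zeta_i$ is constant and $\xi\in B_\emptyset$. The claim is proved.

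Let $U$ be $U_1$ without its two smallest elements, and let $e\ne f$ be nonempty members of $[U]^{\le2}$. Enlarge $e$ to $e'$ by adding one of the two removed points and one point of $U$ above $e\cup f$. Enlarge $f$ to $f'$ in the same way, using different points. Then $B_e\subseteq\bigcup_{s\in[e']^2}Y_s$ and $B_f\subseteq\bigcup_{t\in[f']^2}Y_t$. As $e'\cap f'=e\cap f$ has at most one element, the claim gives $B_e\cap B_f\subseteq B_{e\cap f}$. The reverse inclusion and the remaining cases are clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A weakly compact cardinal remains weakly compact in $L$. So we assume that $V=L$ and that $\lambda$ is weakly compact. By R. Jensen \cite{Je}, the diamond principle holds on the ordinals $\delta<\lambda$ of cofinality $\ou$. As $\lambda$ is inaccessible, we can fix sets $X_\delta\subseteq V_\delta$ such that, for every $X\subseteq V_\lambda$, we have $X\cap V_\delta=X_\delta$ for stationarily many $\delta$ of cofinality $\ou$.

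We define an iteration with memory of length $\lambda$. Suppose that it has been defined below $\delta$ and that $P_\delta$ is ccc. Call $\delta$ \emph{active} if it has cofinality $\ou$ and there are a system at $\delta$ and an increasing sequence of ordinals $(\beta_i)_{i<\ou}$ such that
$$(\{\beta_i,\beta_j\},\dot A_{ij})\in X_\delta\quad\text{for all }i<j<\ou.$$
In this case choose such a system and sequence, and take $a_\delta$ and $\dot Q_\delta$ from Proposition \ref{key}. Otherwise let $a_\delta=\emptyset$, and let $Q_\delta$ be Cohen forcing, presented as the family of finite subsets of $\omega$ that contain no pair $\{2n,2n+1\}$.

The ccc is preserved at limit stages of finite support iterations, so $P_\lambda$ is ccc. It has size $\lambda$ and adds $\lambda$ Cohen reals. Hence it forces $2^{\aleph_0}=\lambda$.

Suppose that $p\in P_\lambda$ forces that a family $(\dot T_s)_{s\in[\lambda]^2}$ satisfies the hypothesis of $(*)$. We shall find an extension of $p$ forcing that this family has an uncountable clique. By extending $p$ and using inner regularity, we may assume that the $\dot T_s$ are names for compact sets, and that $p$ forces $m(\dot T_s\cap\dot T_t)\ge\tau$ for all $s,t$ and a fixed rational $\tau\in(0,1)$. By redefining $\dot T_s$ to be $[0,1]$ when $p$ is not in the generic filter, we may assume that every condition forces this bound.

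By the ccc, $\dot T_s$ is a $P_{Y_s}$-name for some nonempty closed set $Y_s$ of size at most $\aleph_1$. Take $U$ and the sets $B_e$ from Lemma \ref{delta}. Colour each pair $\alpha<\beta$ from $U$ by the result of transporting
$$(B_{\alpha\beta},\,B_\emptyset,\,B_\alpha,\,B_\beta,\,P_{B_{\alpha\beta}},\,\dot T_{\alpha\beta})$$
along the increasing bijection from $B_{\alpha\beta}$ onto its order type. There are fewer than $\lambda$ colours, so we may assume that $U$ is homogeneous.

The sets $D_e$, defined as in (S4) for nonempty $e\in[U]^{\le2}$, are pairwise disjoint. Thus for every $\eta<\lambda$ there is $b(\eta)<\lambda$ such that $e\subseteq b(\eta)$ whenever $D_e$ meets $\eta$. Let $X=\{(s,\dot T_s):s\in[\lambda]^2\}$. For a closed unbounded set of $\delta<\lambda$ we have:
\begin{itemize}
\item $\dom p\subseteq\delta$, the set $U\cap\delta$ is cofinal in $\delta$, and $\delta$ is closed under $b$;
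\item $B_s\subseteq\delta$ and $(s,\dot T_s)\in V_\delta$ for all $s\in[U\cap\delta]^2$.
\end{itemize}
Choose such a $\delta$ of cofinality $\ou$ with $X\cap V_\delta=X_\delta$, and an increasing sequence $(\alpha_i)_{i<\ou}$ in $U$ that is cofinal in $\delta$.

The sets $B_e$ and the names $\dot T_s$, for $e,s\subseteq\{\alpha_i\}_i$, form a system at $\delta$. Indeed, (S1) comes from Lemma \ref{delta}, and (S2) from the homogeneity of $U$. Condition (S3) holds because the measure of a coded compact set is absolute. Condition (S4) holds because only countably many $\alpha_i$ lie below $b(\eta)$, for each $\eta<\delta$.

So $\delta$ is active. Let $(\dot A_{ij})$ and $(\beta_i)$ be the names and the sequence chosen at stage $\delta$. Since $X_\delta\subseteq X$, we have $\dot A_{ij}=\dot T_{\beta_i\beta_j}$ for all $i<j$.

Each $p\cup\{(\delta,i)\}$, $i<\ou$, is a condition. By the ccc, some extension of $p$ forces that uncountably many of these conditions lie in the generic filter $G$. Then
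$$H=\Big\{i:(\delta,i)\in\bigcup G\Big\}$$
is uncountable, and each of its finite subsets is contained in a member of $Q_\delta$. By Proposition \ref{key}, the compact sets $T_{\beta_i\beta_j}$, for $i<j$ in $H$, have the finite intersection property. Therefore $\{\beta_i:i\in H\}$ is an uncountable clique.
\end{proof}

\begin{rem}
In the model above the continuum is weakly inaccessible. By Proposition \ref{neg}, statement $(*)$ implies $2^{\aleph_0}\ge\aleph_2$. We do not know whether the large cardinal can be removed from Theorem \ref{main}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BMN} A. Berarducci, P. Majer and M. Novaga, \emph{Infinite paths and cliques in random graphs}, Fund. Math. \textbf{216} (2012), 163--191.

\bibitem{EH64} P. Erd\H{o}s and A. Hajnal, \emph{Some remarks on set theory, IX. Combinatorial problems in measure theory and set theory}, Michigan Math. J. \textbf{11} (1964), 107--127.

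\bibitem{EH68} P. Erd\H{o}s and A. Hajnal, \emph{On chromatic number of infinite graphs}, in: Theory of Graphs (Tihany, 1966), Academic Press, 1968, 83--98.

\bibitem{EH71} P. Erd\H{o}s and A. Hajnal, \emph{Unsolved problems in set theory}, Proc. Sympos. Pure Math. \textbf{13}, Part I, Amer. Math. Soc., 1971, 17--48.

\bibitem{EHMR} P. Erd\H{o}s, A. Hajnal, A. M\'at\'e and R. Rado, \emph{Combinatorial Set Theory: Partition Relations for Cardinals}, North-Holland, 1984.

\bibitem{ER} P. Erd\H{o}s and R. Rado, \emph{A partition calculus in set theory}, Bull. Amer. Math. Soc. \textbf{62} (1956), 427--489.

\bibitem{FT} D. H. Fremlin and M. Talagrand, \emph{Subgraphs of random graphs}, Trans. Amer. Math. Soc. \textbf{291} (1985), 551--582.

\bibitem{Je} R. B. Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic \textbf{4} (1972), 229--308.

\bibitem{Ku} K. Kunen, \emph{Set Theory. An Introduction to Independence Proofs}, North-Holland, 1980.

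\bibitem{RS} M. Rabus and S. Shelah, \emph{Covering a function on the plane by two continuous functions on an uncountable square -- the consistency}, Ann. Pure Appl. Logic \textbf{103} (2000), 229--240.

\bibitem{Sh88} S. Shelah, \emph{Was Sierpi\'nski right? I}, Israel J. Math. \textbf{62} (1988), 355--380.

\bibitem{Sh92} S. Shelah, \emph{Strong partition relations below the power set: consistency; was Sierpi\'nski right? II}, in: Sets, Graphs and Numbers (Budapest, 1991), North-Holland, 1992, 637--668.

\bibitem{Sh26} S. Shelah, \emph{Consistency of square bracket partition relation}, preprint, arXiv:2601.02923.

\bibitem{Si} W. Sierpi\'nski, \emph{Sur un probl\`eme de la th\'eorie des relations}, Ann. Scuola Norm. Sup. Pisa (2) \textbf{2} (1933), 285--287.

\bibitem{To} S. Todorcevic, \emph{Partitioning pairs of countable ordinals}, Acta Math. \textbf{159} (1987), 261--294.

\end{thebibliography}

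\end{document}
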